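\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\dLSI}{\delta_{\mathsf{LSI}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Links between deficits in the entropy power inequality:\\ Courtade's interpolation inequality without a Gaussian summand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Courtade bounded the deficit in the entropy power inequality (EPI) for two independent random vectors by their deficits in the Gaussian logarithmic Sobolev inequality. His bound is the small-noise limit of
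\[
N(X+W)\,N(Y+W)\;\ge\;N(X)\,N(Y)+N(W)\,N(X+Y+W),
\]
which he proved for Gaussian $W$. We prove this inequality for arbitrary independent $X,Y,W$ in every dimension, and we extend it to any number of summands, with equality for Gaussians. We also show that the EPI deficit is subadditive under convolution.

Three consequences are: (i) a dimension-free triangle inequality for the EPI deficit; (ii) a sharp bound on the entropy gained after $n$ steps of the central limit theorem in terms of the first step; and (iii) a form of Costa's inequality for non-Gaussian noise. In contrast, the strong EPI, from which the Gaussian case was derived, fails for exponential noise.
\end{abstract}

\section{Introduction}

Let $X$ be a random vector in $\RR^d$ with density $f$. Its entropy, entropy power and Fisher information are
\begin{align}
h(X)=-\int f\log f,\qquad N(X)=\frac{1}{2\pi e}e^{\frac2d h(X)},\qquad J(X)=\int f\,|\nabla\log f|^2 .
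\end{align}
Throughout, $G$ is a standard Gaussian vector independent of everything else, and $\bar\theta:=1-\theta$. We write $D(X)$ and $I(X)$ for the entropy and Fisher information of $X$ relative to $G$, and $I(U;V)$ for mutual information.

Two inequalities govern the entropy of sums of independent vectors. A lower bound is given by the entropy power inequality (EPI) \cite{stam,blachman},
\begin{align}
N(X+Y)\ge N(X)+N(Y).\label{EPI}
\end{align}
An upper bound is given by submodularity \cite{KV,madiman},
\begin{align}
N(X+W)\,N(Y+W)\ge N(W)\,N(X+Y+W),\label{submod}
\end{align}
which is an instance of data processing. Gaussians with proportional covariances give equality in \eqref{EPI}, but they do not give equality in \eqref{submod}.

Gross' logarithmic Sobolev inequality (LSI) \cite{gross} states that $\dLSI(X):=\frac12I(X)-D(X)$ is nonnegative. The main theorem of Courtade \cite{links} ties this deficit to the deficit in the EPI: for independent centered $X,Y$ and $\theta\in[0,1]$,
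\begin{align}
\theta D(X)+\bar\theta D(Y)-D(\sqrt\theta X+\sqrt{\bar\theta}\,Y)\le\bar\theta\,\dLSI(X)+\theta\,\dLSI(Y).\label{source}
\end{align}
It is proved in \cite{links} by taking $W=\sqrt t\,G$ and letting $t\to0$ in
\begin{align}
N(X+W)\,N(Y+W)\ge N(X)\,N(Y)+N(W)\,N(X+Y+W).\label{three}
\end{align}
Courtade established \eqref{three} for Gaussian $W$ in \cite[Theorem 4]{strong}. It is the case $V=X+W+Y$ of his strong EPI: if $W$ is Gaussian and independent of $X$, and $X\to X+W\to V$ is a Markov chain, then
\begin{align}
e^{-\frac2dI(X;V)}N(X+W)\ge e^{-\frac2dI(X+W;V)}N(X)+N(W).\label{sEPI}
\end{align}
He raised the question of whether $W$ needs to be Gaussian in \eqref{sEPI}, and suspected that it does \cite[Section I]{strong}. His proof uses the doubling technique of Geng and Nair \cite{GN} and depends on that hypothesis.

To our knowledge, \eqref{three} has remained open for general $W$. It is not covered by the Gaussian comparisons of Aras and Courtade \cite{AC}, in which the entropies of all sums lie on the same side. Its analogue for volumes of convex bodies is true in the plane \cite{FMMZ}, but was recently shown to be false for $d\ge3$, even when $W$ is replaced by a Euclidean ball \cite{FHMNWZ,sra}.

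In this paper we prove \eqref{three} for every $W$ and every $d$. Thus \eqref{source} is a limiting case of an inequality among EPI deficits in which no Gaussian appears. We also confirm that \eqref{sEPI} can fail for non-Gaussian $W$, so the proof cannot go through it.

\subsection*{Organization}

Section~\ref{sec:deficits} states the main results in terms of deficits, and Section~\ref{sec:reverse} gives their entropy power form and the counterexample to \eqref{sEPI}. Sections~\ref{sec:proof1} and~\ref{sec:proof2} contain the proofs. Section~\ref{sec:apps} treats the entropic central limit theorem and Costa's inequality, and Section~\ref{sec:conc} records what is left open.

\section{Main Results}

We make one standing assumption. The independent vectors in each statement have densities, and every sum of one or more of them has finite entropy. This is automatic if each vector has finite entropy and finite second moment, but no moment condition is required.

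\subsection{An Interpolation Inequality for EPI Deficits}\label{sec:deficits}

Attach an arbitrary weight $a_i>0$ to each of the independent vectors $X_1,\dots,X_n$, and put $s=\sum_ia_i$. The deficit in the EPI is
\begin{align}
\Delta(X_1,\dots,X_n):=s\,h\Big(\frac{X_1+\dots+X_n}{\sqrt s}\Big)-\sum_{i=1}^na_i\,h\Big(\frac{X_i}{\sqrt{a_i}}\Big).
\end{align}
It is nonnegative by \eqref{EPI} and concavity of the logarithm. A sum of vectors always carries the sum of their weights. With this convention, the definition gives the chain rule
\begin{align}
\Delta(X_1,\dots,X_n)=\Delta(X_1,\dots,X_{n-1})+\Delta(X_1+\dots+X_{n-1},X_n).\label{chain}
\end{align}

\begin{theorem}\label{thm:main}
Let $X,Y,W$ be independent random vectors in $\RR^d$, with weights $a,b,c>0$. Then
\begin{align}
\Delta(X,Y)+\Delta(X+Y,W)\le\frac{b+c}{c}\,\Delta(X,W)+\frac{a+c}{c}\,\Delta(Y,W).\label{main}
\end{align}
\end{theorem}

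To see that this contains \eqref{source}, let $X,Y$ be centered with $I(X),I(Y)<\infty$. Apply \eqref{main} to $\sqrt\theta X$, $\sqrt{\bar\theta}\,Y$ and $\sqrt c\,G$, with weights $\theta,\bar\theta,c$. The first term of \eqref{main} is then the left side of \eqref{source}. De Bruijn's identity $\frac{d}{dt}h(X+\sqrt t\,G)|_{t=0}=\frac12J(X)$ gives
\begin{align}
\lim_{c\to0}\frac1c\,\Delta(\sqrt\theta X,\sqrt c\,G)=h(X)-h(G)+\frac12\big(J(X)-d\big)=\dLSI(X),\label{limit}
\end{align}
and \eqref{source} follows. So the LSI deficit measures $X$ against an infinitesimal Gaussian, while Theorem~\ref{thm:main} allows any vector $W$ as the reference.

The inequality is sharp for every choice of weights. By identity \eqref{identity} below, equality holds for Gaussians with covariances $a'\Sigma,b'\Sigma,c'\Sigma$ whenever
\[
\frac{a'b'}{(a'+c')(b'+c')}=\frac{ab}{(a+c)(b+c)}.
\]
Both sides of \eqref{main} are then positive unless $(a',b',c')$ is proportional to $(a,b,c)$.

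Taking $a=b=c$ and dropping the second term of \eqref{main} gives a triangle inequality.

\begin{corollary}[Triangle inequality for the EPI deficit]
Let $\delta(X,Y):=h\big(\frac{X+Y}{\sqrt2}\big)-\frac12h(X)-\frac12h(Y)$. For independent $X,Y,W$,
\begin{align}
\delta(X,Y)\le2\,\delta(X,W)+2\,\delta(Y,W).
\end{align}
\end{corollary}

The constant $2$ cannot be lowered, as Gaussians with variances $e^{\eta},e^{-\eta},1$ show when $\eta\to0$. Submodularity gives $\delta(X,Y)\le\delta(X,W)+\delta(Y,W)+\frac d2\log2$, whose error term grows with the dimension and does not vanish with the deficits.

The convolution inequality for $\dLSI$ in \cite[Corollary 1]{links} also has a version with an arbitrary reference vector.

\begin{theorem}\label{thm:pairs}
For independent $X_1,\dots,X_n$ and any weights,
\begin{align}
\Delta(X_1,\dots,X_n)\le\sum_{i<j}\Delta(X_i,X_j).\label{pairs}
\end{align}
In particular, by \eqref{chain},
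\begin{align}
\Delta(X+Y,W)\le\Delta(X,W)+\Delta(Y,W).\label{subadd}
\end{align}
\end{theorem}

In the limit \eqref{limit}, inequality \eqref{subadd} becomes $\dLSI(\sqrt\theta X+\sqrt{\bar\theta}\,Y)\le\dLSI(X)+\dLSI(Y)$. Together, Theorems~\ref{thm:main} and~\ref{thm:pairs} bound the deficit of $n$ vectors using only $n-1$ pairs.

\begin{theorem}\label{thm:tree}
Let $X_1,\dots,X_n$ be independent with weights $a_1,\dots,a_n$, and let $T$ be a tree on $\{1,\dots,n\}$. Give each edge $\{i,j\}$ the length $\Delta(X_i,X_j)/(a_ia_j)$, and let $d_T$ be the resulting path distance. Then
\begin{align}
\Delta(X_1,\dots,X_n)\le\sum_{i<j}a_ia_j\,d_T(i,j).
\end{align}
\end{theorem}

For $n=3$ this is Theorem~\ref{thm:main}, with $W$ at the middle vertex.

\subsection{Reverse Entropy Power Inequalities}\label{sec:reverse}

When $T$ is a star, a suitable choice of weights turns Theorem~\ref{thm:tree} into a statement about entropy powers.

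\begin{theorem}\label{thm:reverse}
Let $W,X_1,\dots,X_n$ be independent random vectors in $\RR^d$, and put $x_i=N(X_i)$ and $y_i=N(X_i+W)-N(X_i)$. Then
\begin{align}
N(W)^{n-1}\,N(W+X_1+\dots+X_n)\le\Big(1+\sum_{i=1}^n\frac{x_i}{y_i}\Big)\prod_{i=1}^ny_i.\label{reverse}
\end{align}
In particular, taking $n=2$, inequality \eqref{three} holds for all independent $X,Y,W$.
\end{theorem}

Iterating \eqref{submod} bounds the left side of \eqref{reverse} by $\prod_i(x_i+y_i)$. Theorem~\ref{thm:reverse} says that all terms of degree at least two in the $x_i$ may be deleted from the expansion of this product. Nothing more can be removed: Gaussians with proportional covariances give equality, and they realize all values of the ratios $x_i/y_i$.

Since \eqref{three} was originally deduced from \eqref{sEPI}, one might hope to remove the Gaussian hypothesis from \eqref{sEPI} as well. This is impossible, even for log-concave densities on the line.

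\begin{proposition}\label{prop:counter}
Let $W$ have density $e^{-w}$ on $[0,\infty)$, and let $X$ be independent of $W$ with density $\kappa e^{-x}$ on $[0,1]$, where $\kappa=e/(e-1)$. Then \eqref{sEPI} fails for some function $V$ of $X+W$.
\end{proposition}

\begin{proof}
Put $Z=X+W$ and $L=\min(Z,1)$. The density of $Z$ is $\kappa\min(z,1)e^{-z}$ on $[0,\infty)$, and given $Z$ the variable $X$ is uniform on $[0,L]$. Hence $\EE[1/L]=\kappa$ and
\[
p:=\mathbb P(Z<1)=\frac{e-2}{e-1}<\frac12.
\]
For an integer $m\ge1$, let $V=\lceil mL\rceil$. Since $0\le X\le V/m$,
\[
I(X;Z|V)=h(X|V)-h(X|Z)\le\EE\log\frac{V}{mL}\le\EE\frac1{mL}=\frac\kappa m.
\]
Also $V$ is constant on $\{Z\ge1\}$ and takes $m$ values otherwise, so $I(Z;V)\le\log2+p\log m$. The left side of \eqref{sEPI} equals $N(W)e^{2I(X;Z|V)}$. Thus \eqref{sEPI} would give
\[
N(W)\big(e^{2\kappa/m}-1\big)\ge\tfrac14N(X)\,m^{-2p},
\]
which is false for large $m$ because $2p<1$.
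\end{proof}

Independent copies of this example in each coordinate give a counterexample in every dimension.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

In this section we write
\[
Z=X+W,\qquad Z'=Y+W,\qquad V=X+Y+W.
\]
For $\lambda\in(0,1)$, let $H(\lambda)=-\lambda\log\lambda-\bar\lambda\log\bar\lambda$ and
\begin{align}
F(X,Y,W):=h(Z)+h(Z')-\lambda\big(h(X)+h(Y)\big)-\bar\lambda\big(h(W)+h(V)\big).
\end{align}
Take $\lambda=\frac{ab}{(a+c)(b+c)}$, so that $\bar\lambda=\frac{c(a+b+c)}{(a+c)(b+c)}$. Expanding the definitions gives
\begin{align}
(b+c)\Delta(X,W)+(a+c)\Delta(Y,W)-c\,\Delta(X,Y,W)=(a+c)(b+c)\Big(F-\frac d2H(\lambda)\Big).\label{identity}
\end{align}
By \eqref{chain}, Theorem~\ref{thm:main} is therefore the assertion that
\begin{align}
F(X,Y,W)\ge\frac d2H(\lambda)\qquad\text{for all }\lambda\in(0,1).\label{goal}
\end{align}
Since $x+y=\max_\lambda(x/\lambda)^\lambda(y/\bar\lambda)^{\bar\lambda}$ for $x,y>0$, it is also equivalent to \eqref{three}.

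We fix $Y$ and minimize a small perturbation of $F$ over the laws of $X$ and $W$. The main point is that nonnegativity of the second variation in $W$ forces the second variation in $X$ to be nonpositive along linear functions. A minimizing $X$ must then be concentrated near a point, and in that regime \eqref{goal} follows from the EPI. Perturbing $X$ by a linear function is the infinitesimal step of Eldan's stochastic localization \cite{eldan}, although we do not need the process itself.

We use the weak lower semicontinuity of relative entropy in the pair of its arguments \cite[Lemma 1.4.3]{DE}. It implies that mutual information is weakly lower semicontinuous. It also implies that $h$ is weakly upper semicontinuous along sequences whose second moments converge to that of the limit, in particular for laws on a fixed ball. The next lemma reduces everything to bounded vectors.

\begin{lemma}\label{lem:trunc}
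Let $X_i^{(k)}$ be independent, with the law of $X_i$ conditioned on $\{|X_i|\le k\}$. As $k\to\infty$, the entropy of each partial sum of the $X_i^{(k)}$ converges to the entropy of the corresponding sum of the $X_i$.
\end{lemma}

\begin{proof}
Let $p$ be the density of the sum of the $X_i$ in question. The truncated sum has density $q_k/\int q_k$, where $q_k$ is the convolution of the densities restricted to $\{|x|\le k\}$. By monotone convergence, $q_k\uparrow p$. For $0\le q\le p$ we have $|q\log q|\le p|\log p|+p/e$, so dominated convergence applies.
\end{proof}

For square-integrable real random variables, write $\ip{\xi}{\zeta}=\EE[\xi\zeta]$, $\|\xi\|^2=\EE\xi^2$ and $\mmse(\xi|U)=\|\xi-\EE[\xi|U]\|^2$. Let $\mathcal H$ be the Hilbert space of centered square-integrable functions of $W$. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $X,Y,W$ be independent and bounded, and let $\mu\in(0,1)$. Suppose that
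\begin{align}
\mmse(w|Z)+\mmse(w|Z')\ge2\mu\|w\|^2+\bar\mu\,\mmse(w|V)\qquad\text{for all }w\in\mathcal H.\label{hyp}
\end{align}
Then every linear functional $\ell$ on $\RR^d$ satisfies
\begin{align}
\mmse(\ell(X)|Z)\le\bar\mu\,\mmse(\ell(X)|V).\label{concl}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: a lower bound on the error given $V$.} For $p\in\mathcal H$, define
\[
e(p)=p-\EE[p|Z],\quad e'(p)=p-\EE[p|Z'],\quad Sp=\EE[e(p)|W],\quad S'p=\EE[e'(p)|W].
\]
Then $\ip{p}{Sq}=\ip{e(p)}{e(q)}$ for $p,q\in\mathcal H$. So $S$ is self-adjoint on $\mathcal H$, with $0\le S\le1$ and $\ip{p}{Sp}=\mmse(p|Z)$. The same holds for $S'$ and $Z'$.

By independence, $e(p)$ is orthogonal to all functions of $(Z,Y)$, and $e'(q)$ is orthogonal to all functions of $(Z',X)$. In particular, both are orthogonal to all functions of $V$. They are also conditionally independent given $W$, so $\ip{e(p)}{e'(q)}=\ip{Sp}{S'q}$. Expanding $\|\xi-\EE[\xi|V]-e(p)-e'(q)\|^2\ge0$, we get
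\begin{align}
\mmse(\xi|V)\ge2\ip{\xi}{e(p)+e'(q)}-\ip{p}{Sp}-\ip{q}{S'q}-2\ip{Sp}{S'q}\label{proj}
\end{align}
for every square-integrable $\xi$ and all $p,q\in\mathcal H$.

\emph{Step 2: balancing $S$ and $S'$.} We have $\mmse(w|V)\ge\mmse(w|Z',X)=\ip{w}{S'w}$. Hence \eqref{hyp} gives $S\ge2\mu-\mu S'\ge\mu$, and by symmetry $S'\ge\mu$. The geometric mean of $S^{-1}$ and $S'$,
\[
A=S^{-1/2}\big(S^{1/2}S'S^{1/2}\big)^{1/2}S^{-1/2},
\]
is therefore bounded, positive and invertible, and it satisfies $ASA=S'$. With $R=A^{1/2}$ and $M=RSR$,
\begin{align}
S=R^{-1}MR^{-1},\qquad S'=RMR.\label{balance}
\end{align}
This is the balancing transformation of linear systems theory \cite{moore}. Let $r>0$ be the minimum of the spectrum of $M$.

\emph{Step 3: $r^2\ge\mu$.} Suppose instead that $r^2<\mu$, so that $r<1$. Put
\[
Q(w)=\ip{w}{(S+S')w}-2r^2\|w\|^2-(1-r^2)\mmse(w|V).
\]
By \eqref{hyp},
\begin{align}
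Q(w)\ge(\mu-r^2)\big(2\|w\|^2-\mmse(w|V)\big)\ge(\mu-r^2)\|w\|^2.\label{Qlower}
\end{align}
Let $u$ run through a sequence of unit vectors in $\mathcal H$ with $\|Mu-ru\|\to0$. Define
\[
w=2(R+R^{-1})^{-1}u,\qquad v=R^{-1}w-u.
\]
Then $\|w\|$ is bounded away from zero, $R^{-1}w=u+v$, and $Rw=u-v$. Consequently
\begin{align}
\|w\|^2=1-\|v\|^2,\qquad\tfrac12\ip{w}{(S+S')w}=\ip{u}{Mu}+\ip{v}{Mv}.\label{wnorm}
\end{align}
Apply \eqref{proj} with $\xi=w$ and
\[
p=R\Big(\frac u{1+r}+\frac v{1-r}\Big),\qquad q=R^{-1}\Big(\frac u{1+r}-\frac v{1-r}\Big).
\]
Here $\ip{w}{e(p)+e'(q)}=\ip{w}{Sp+S'q}$. By \eqref{balance}, all mixed terms in $u$ and $v$ cancel, and we obtain
\begin{align*}
\tfrac12\mmse(w|V)&\ge\frac{2\ip{u}{Mu}}{1+r}-\frac{\ip{u}{Mu}+\|Mu\|^2}{(1+r)^2}+\frac{2\ip{v}{Mv}}{1-r}-\frac{\ip{v}{Mv}-\|Mv\|^2}{(1-r)^2}\\
&\ge\frac r{1+r}+\frac{\ip{v}{Mv}}{1-r}-o(1).
\end{align*}
The second line uses $\|Mu-ru\|\to0$ and $\|Mv\|^2\ge r\ip{v}{Mv}$. Combining this with \eqref{wnorm},
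\begin{align*}
\tfrac12Q(w)&\le r+\ip{v}{Mv}-r^2(1-\|v\|^2)-r(1-r)-(1+r)\ip{v}{Mv}+o(1)\\
&=r\big(r\|v\|^2-\ip{v}{Mv}\big)+o(1)\le o(1).
\end{align*}
This contradicts \eqref{Qlower}. Hence $M^2\ge\mu$, and \eqref{balance} gives
\begin{align}
SS'S=R^{-1}M^3R^{-1}\ge\mu\,R^{-1}MR^{-1}=\mu S.\label{SSS}
\end{align}

\emph{Step 4: linear functions.} Now let $\xi=-\ell(X)$ and $w=\ell(W)-\EE\ell(W)$. Since $\xi-w$ is a function of $Z$, we have $\mmse(\xi|Z)=\ip{w}{Sw}$ and $\ip{\xi}{e(p)}=\ip{w}{Sp}$. Since $\xi$ is a function of $X$, we have $\ip{\xi}{e'(q)}=0$. Taking $q=-Sp$ in \eqref{proj} and using \eqref{SSS},
\[
\mmse(\xi|V)\ge2\ip{w}{Sp}-\ip{p}{Sp}+\ip{p}{SS'Sp}\ge2\ip{w}{Sp}-\bar\mu\ip{p}{Sp}.
\]
The choice $p=w/\bar\mu$ gives \eqref{concl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove \eqref{goal} for a given triple $(X_0,Y,W_0)$ and a given $\lambda$. By Lemma~\ref{lem:trunc}, we may assume that all three vectors take values in a closed ball $K$. For $0<\varepsilon<\sqrt\lambda$, define
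\begin{align}
F_\varepsilon(X,W)=F(X,Y,W)-\varepsilon^2h(W)+\varepsilon\tr\Cov(X).
\end{align}
Here $X$ and $W$ range over laws on $K$ with finite entropy, $Y$ is fixed, and $X,Y,W$ are independent.

$\bullet$ \emph{A minimizer exists.} Write
\[
F=\lambda\big[h(Z)-h(X)\big]+\lambda\big[h(Z')-h(Y)\big]+\bar\lambda\big[h(Z)+h(Z')-h(W)-h(V)\big].
\]
Each bracket is nonnegative, the last by \eqref{submod}. Since $h(Z)\ge h(W)$, it follows that
\[
F\ge\lambda\max\{0,\,h(W)-h(X)\}.
\]
Also $h(W)\le\log\operatorname{Vol}(K)$. So $F_\varepsilon$ is bounded below, and along a minimizing sequence first $h(W)$ and then $h(X)$ are bounded below. Pass to a subsequence along which both laws converge weakly. By upper semicontinuity, the limits have finite entropy. The representation
\[
F=\lambda I(W;Z)+\bar\lambda I(X;Z)+I(W;Z')+\bar\lambda h(Y)-\bar\lambda h(V)
\]
shows that $F_\varepsilon$ is weakly lower semicontinuous. Hence the limit is a minimizer. We denote it by $(X,W)$, suppressing its dependence on $\varepsilon$.

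$\bullet$ \emph{Second variation in $W$.} If $U$ has density $f$ and finite entropy, and $g$ is bounded with $\EE g(U)=0$, then the entropy of the density $(1+tg)f$ is
\begin{align}
h(U)-t\int gf\log f-\frac{t^2}2\|g(U)\|^2+O(t^3).\label{taylor}
\end{align}
Let $w\in\mathcal H$ be bounded, and multiply the density of $W$ by $1+tw$, where $t$ is small and of either sign. The new law is still supported in $K$. The densities of $Z$, $Z'$ and $V$ are multiplied by $1+t\EE[w|Z]$, $1+t\EE[w|Z']$ and $1+t\EE[w|V]$, respectively. By minimality, the coefficient of $t^2$ in $F_\varepsilon$ is nonnegative. By \eqref{taylor}, this means
\[
\|\EE[w|Z]\|^2+\|\EE[w|Z']\|^2\le(\bar\lambda+\varepsilon^2)\|w\|^2+\bar\lambda\,\|\EE[w|V]\|^2.
\]
Put $\mu=\lambda-\varepsilon^2$. The right side is at most $\bar\mu\big(\|w\|^2+\|\EE[w|V]\|^2\big)$, and the resulting inequality rearranges to \eqref{hyp}. By density, \eqref{hyp} holds on all of $\mathcal H$, so Lemma~\ref{lem:key} applies.

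$\bullet$ \emph{Second variation in $X$.} Let $\sigma>0$ be the largest eigenvalue of $\Cov(X)$, let $\omega$ be a corresponding unit eigenvector, and put $u=\omega\cdot(X-\EE X)$. Then $u$ is bounded and $\|u\|^2=\sigma$. Multiply the density of $X$ by $1+tu$. The mean of $X$ moves by $t\sigma\omega$, so the coefficient of $t^2$ in $\tr\Cov(X)$ is $-\sigma^2$. Minimality, \eqref{taylor} and Lemma~\ref{lem:key} now give
\begin{align*}
2\varepsilon\sigma^2&\le\lambda\|u\|^2+\bar\lambda\,\|\EE[u|V]\|^2-\|\EE[u|Z]\|^2\\
&=\mmse(u|Z)-\bar\lambda\,\mmse(u|V)\\
&\le(\bar\mu-\bar\lambda)\mmse(u|V)\le\varepsilon^2\sigma.
\end{align*}
Thus $\sigma\le\varepsilon/2$.

$\bullet$ \emph{Conclusion.} Write
\[
F=\big[h(Z)-\lambda h(X)-\bar\lambda h(W)\big]+\lambda\big[h(Z')-h(Y)\big]-\bar\lambda\big[h(V)-h(Z')\big].
\]
The first bracket is at least $\frac d2H(\lambda)$ by the EPI, and the second is nonnegative. The third is at most $h(X+Y)-h(Y)$, by \eqref{submod} with the roles of $Y$ and $W$ exchanged. Therefore
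\[
F_\varepsilon(X_0,W_0)\ge F_\varepsilon(X,W)\ge\frac d2H(\lambda)-\bar\lambda\big[h(X+Y)-h(Y)\big]-\varepsilon^2\log\operatorname{Vol}(K).
\]
Let $\varepsilon\to0$. The left side tends to $F(X_0,Y,W_0)$. Since $\EE|X-\EE X|^2\le d\varepsilon/2$, the vector $X-\EE X+Y$ converges weakly to $Y$, and it stays in a fixed ball. Upper semicontinuity gives $\limsup h(X+Y)\le h(Y)$, and \eqref{goal} follows.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:pairs}, \ref{thm:tree} and~\ref{thm:reverse}}\label{sec:proof2}

The proof of Theorem~\ref{thm:pairs} follows the approach of Verd\'u and Guo to the EPI \cite{VG}. For two summands, an exact integral formula for the deficit along these lines is given in \cite{DBPS}. We need the I-MMSE formula \cite{GSV}: if $U$ is square-integrable and $O^t=\sqrt t\,U+G$, then
\[
I(U;O^t)=\frac12\int_0^t\EE\big|U-\EE[U|O^\tau]\big|^2\,d\tau.
\]

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
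By Lemma~\ref{lem:trunc}, we may assume that the $X_i$ are bounded. Put $V=\sum_iX_i$, $U_i=X_i/\sqrt{a_i}$ and $O_i^t=\sqrt t\,U_i+G_i$, where the $G_i$ are independent standard Gaussians. Write $U=(U_i)_i$ and $O^t=(O_i^t)_i$. Let $\Delta^t$ denote the deficit with every entropy conditioned on $O^t$. The $X_i$ are independent given $O^t$, so $\Delta^t\ge0$ for every subfamily.

Define $m_i=\EE[X_i|O^\tau,V]-\EE[X_i|O^\tau]$. Applying the I-MMSE formula to $U$, both unconditionally and given $V$, we find
\[
I(V;O^t)=I(U;O^t)-I(U;O^t|V)=\frac12\int_0^t\sum_i\frac{\EE|m_i|^2}{a_i}\,d\tau.
\]
Since $\sum_im_i=V-\EE[V|O^\tau]$, the same formula and conditional independence give
\[
\sum_ia_iI(X_i;O_i^t)=\frac12\int_0^t\sum_i\EE\big|X_i-\EE[X_i|O^\tau]\big|^2\,d\tau=\frac12\int_0^t\EE\Big|\sum_im_i\Big|^2\,d\tau.
\]
Now $\Delta-\Delta^t=sI(V;O^t)-\sum_ia_iI(X_i;O_i^t)$ for the full family. Lagrange's identity therefore yields
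\begin{align}
(\Delta-\Delta^t)(X_1,\dots,X_n)=\frac12\sum_{i<j}a_ia_j\int_0^t\EE\Big|\frac{m_i}{a_i}-\frac{m_j}{a_j}\Big|^2\,d\tau.\label{lagrange}
\end{align}

The vector inside the norm is $\EE[\zeta_{ij}|O^\tau,V]$, where
\[
\zeta_{ij}=\frac{X_i-\EE[X_i|O_i^\tau]}{a_i}-\frac{X_j-\EE[X_j|O_j^\tau]}{a_j}.
\]
By Jensen's inequality, its mean square does not decrease if we also condition on all $X_k$ with $k\ne i,j$. By independence, it then becomes $\EE[\zeta_{ij}|O_i^\tau,O_j^\tau,X_i+X_j]$. This is the vector that appears in \eqref{lagrange} for the pair $(X_i,X_j)$ alone. Hence
\[
(\Delta-\Delta^t)(X_1,\dots,X_n)\le\sum_{i<j}(\Delta-\Delta^t)(X_i,X_j)\le\sum_{i<j}\Delta(X_i,X_j).
\]

It remains to show that $\Delta^t(X_1,\dots,X_n)\to0$ as $t\to\infty$. The vector $V-\sum_i\sqrt{a_i/t}\,O_i^t$ is Gaussian with covariance $s/t$ times the identity, so $h(V/\sqrt s\,|O^t)\le h(G/\sqrt t)$. Also $h(U_i|O_i^t)=h(U_i)+h(G/\sqrt t)-h(U_i+G/\sqrt t)$. Therefore
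\[
0\le\Delta^t(X_1,\dots,X_n)\le\sum_ia_i\big[h(U_i+G/\sqrt t)-h(U_i)\big],
\]
and the right side tends to zero by upper semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
For vectors $X,Y$ of weights $a,b$, put $\rho(X,Y)=\Delta(X,Y)/(ab)$. Since $\Delta(X,Y,W)=\Delta(Y,W)+\Delta(X,Y+W)$, inequalities \eqref{main} and \eqref{subadd} read
\begin{align}
(b+c)\,\rho(X,Y+W)&\le(b+c)\,\rho(X,W)+b\,\rho(W,Y),\label{rule1}\\
(a+b)\,\rho(W,X+Y)&\le a\,\rho(W,X)+b\,\rho(W,Y).\label{rule2}
\end{align}
For a vertex $i$, let $\Sigma_i=\sum_{j\ne i}X_j$, which has weight $s-a_i$. We claim that
\begin{align}
(s-a_i)\,\rho(X_i,\Sigma_i)\le\sum_ja_j\,d_T(i,j).\label{root}
\end{align}
This is an equality for $n=2$, and we argue by induction on $n$.

If $i$ is not a leaf, write $T$ as a union of two smaller subtrees that meet only at $i$. Then \eqref{root} follows from \eqref{rule2} and the induction hypothesis for these subtrees.

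If $i$ is a leaf with neighbor $k$, apply \eqref{rule1} with $X=X_i$, $W=X_k$ and $Y=\Sigma_i-X_k$. Then use the induction hypothesis at the vertex $k$ of $T\setminus\{i\}$. This gives
\[
(s-a_i)\,\rho(X_i,\Sigma_i)\le(s-a_i)\,d_T(i,k)+\sum_{j\ne i}a_j\,d_T(k,j)=\sum_ja_j\,d_T(i,j).
\]

Finally, let $i$ be a leaf. By \eqref{chain} and \eqref{root},
\[
\Delta(X_1,\dots,X_n)\le\Delta\big((X_j)_{j\ne i}\big)+a_i\sum_ja_j\,d_T(i,j).
\]
The theorem follows by a second induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
By the EPI, $y_i\ge N(W)>0$. Give $W$ the weight $1$ and $X_i$ the weight $a_i=x_i/y_i$, and put $s=1+\sum_ia_i$. For the star centered at $W$, Theorem~\ref{thm:tree} reads
\[
\Delta(X_1,\dots,X_n,W)\le\sum_i(s-a_i)\,\Delta(X_i,W).
\]
Our choice of weights gives $N(X_i)/a_i=N(X_i+W)/(1+a_i)=y_i$. With $V=W+\sum_iX_i$, it follows that
\[
\frac2d\,\Delta(X_i,W)=\log\frac{y_i}{N(W)},\qquad
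\frac2d\,\Delta(X_1,\dots,X_n,W)=s\log\frac{N(V)}{sN(W)}-\sum_ia_i\log\frac{y_i}{N(W)}.
\]
Substituting and dividing by $s$, we get $N(V)/(sN(W))\le\prod_i\big(y_i/N(W)\big)$, which is \eqref{reverse}. For $n=2$, the right side of \eqref{reverse} equals $(x_1+y_1)(x_2+y_2)-x_1x_2$, and we recover \eqref{three}.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Short-term behavior in the entropic CLT}

Let $X_1,X_2,\dots$ be independent copies of a centered vector $X$ with finite second moment and finite entropy. Put $S_n=X_1+\dots+X_n$ and $U_n=S_n/\sqrt n$. The sequence $D(U_n)$ is nonincreasing \cite{ABBN}, and \cite[Theorem 4]{links} limits its rate of decrease:
\[
D(U_n)\ge D(X)-(n-1)\,\dLSI(X).
\]
The first entropy jump $D(X)-D(U_2)$ is at most $\dLSI(X)$ by \eqref{source}, and it is finite even when $J(X)=\infty$. We show that it can replace $\dLSI(X)$.

\begin{theorem}\label{thm:clt}
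For every $n\ge2$,
\begin{align}
D(U_n)&\ge D(X)-(n-1)\big(D(X)-D(U_2)\big),\label{clt1}\\
N(S_n)^2&\ge N(S_{n-1})\,N(S_{n+1})+N(X)^2.\label{clt2}
\end{align}
The constant $n-1$ in \eqref{clt1} is optimal, and Gaussians give equality in \eqref{clt2}.
\end{theorem}

\begin{proof}
With unit weights, $\Delta(X_1,\dots,X_n)=n\big(D(X)-D(U_n)\big)$, so \eqref{clt1} is \eqref{pairs}. Inequality \eqref{clt2} is \eqref{three} for the triple $X_n,X_{n+1},S_{n-1}$, with $W=S_{n-1}$.

For optimality, let $d=1$ and let $L$ be uniform on $\{(n+1)^k:1\le k\le m\}$. Take $X=L-\EE L+\eta G$. As $\eta\to0$, the quantity $D(X)-D(U_j)$ tends to the discrete entropy of a sum of $j$ independent copies of $L$, minus $\log m$. For $j=2$, this limit is at most $\log m$. For $j=n$, the sum determines its terms up to order, so the limit is at least $(n-1)\log m-\log n!$. Now let $m\to\infty$.
\end{proof}

Submodularity alone gives \eqref{clt1} with an error term $\frac d2\log(2^{n-1}/n)$, and \eqref{clt2} without the term $N(X)^2$.

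\subsection{Costa's inequality for non-Gaussian noise}

Following \cite{links}, write $\mathsf p(X)=\frac1dN(X)J(X)$ for the Stam defect. By de Bruijn's identity, it is the derivative of $N(X+\sqrt t\,G)$ at $t=0$. Since $W$ is unrestricted in \eqref{three}, we are free to place the small Gaussian in the position of $Y$.

\begin{theorem}\label{thm:costa}
Let $X,W$ be independent with finite second moments, and suppose that $J(W)<\infty$. Then
\begin{align}
\mathsf p(W)\,N(X+W)\ge N(X)+\mathsf p(X+W)\,N(W).\label{costa}
\end{align}
\end{theorem}

\begin{proof}
Taking $Y=\sqrt t\,G$ in \eqref{three} gives
\[
N(X+W)\,N(W+\sqrt t\,G)-N(W)\,N(X+W+\sqrt t\,G)\ge t\,N(X).
\]
Both sides vanish at $t=0$, and $J(X+W)\le J(W)<\infty$. Differentiate at $t=0$.
\end{proof}

For $W=\sqrt t\,G$, inequality \eqref{costa} says that the tangent to $\tau\mapsto N(X+\sqrt\tau\,G)$ at $\tau=t$ lies above the graph at $\tau=0$. By the semigroup property, this is Costa's concavity of entropy power \cite{costa}. For general $W$, it bounds from below the loss of Fisher information under convolution:
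\[
J(W)-J(X+W)\ge\frac{d\,N(X)}{N(W)\,N(X+W)}.
\]

\section{Concluding Remarks}\label{sec:conc}

The geometric counterpart of \eqref{source} proposed at the end of \cite{links} is now known to fail for convex bodies in dimension three and higher \cite{FHMNWZ}. The entropic inequality, by contrast, holds in all dimensions and for all reference vectors. Proposition~\ref{prop:counter} shows where this generality ends: once $W$ is non-Gaussian, the additive channel from $X+W$ to $X+W+Y$ cannot be replaced by an arbitrary one.

We have not classified the cases of equality. We expect that equality in \eqref{three} forces $X,Y,W$ to be Gaussian, but our argument passes through a penalized problem and does not prove this. It would also be interesting to know whether Theorems~\ref{thm:pairs} and~\ref{thm:tree} have a common extension, in which $d_T$ is replaced by the shortest-path distance in the complete graph with the same edge lengths.

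\end{document}
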